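\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{kyfan}{Ky Fan's Inequality}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Learning under every prior: a minimax theorem for merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Bayesian predictions merge with the truth under every prior on a Borel family of finite-valued processes if and only if a single forecasting rule merges with every member of the family. The rule can be taken to be Bayesian updating from a prior on the closure of the family, but not always from a prior on the family itself. In particular, whatever a forecasting rule can learn to predict about stationary processes, an agent with a stationary belief can learn as well. As an application, every prior over finite-state hidden Markov processes is learnable.
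\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite-valued stochastic process is known to belong to a family $\C$. There are two ways to ask whether an observer can learn to predict it. A Bayesian places a prior on $\C$ and asks that his predictions about the next outcome approach the true ones for \emph{almost every} member of $\C$, as judged by his own prior. A non-Bayesian asks for a forecasting rule whose predictions approach the true ones for \emph{every} member. The first requirement looks much weaker, even when it is imposed on all priors, because each prior comes with its own predictions and its own exceptional set.

This paper shows that the two requirements are equivalent. For any Borel family, either some prior on the family fails to learn with positive probability, or a single Bayesian, whose prior lives on the closure of the family, learns every member. No stationarity, domination or parametric structure is assumed, and the result holds both for merging and for weak merging. We also show that a single stationary belief can match any countable collection of forecasting rules under all stationary processes at once, and that hidden Markov processes are learnable without any positivity assumption. An example shows that the passage to the closure cannot be avoided: in order to learn, the agent may have to give positive probability to processes that he knows to be false.

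Our results bear on three literatures. The first studies merging of opinions, starting with Blackwell and Dubins~\cite{BD} and continuing with the near-horizon notions of Kalai and Lehrer~\cite{KL} and Lehrer and Smorodinsky~\cite{LS}. Jackson, Kalai and Smorodinsky~\cite{JKS} ask which decompositions of a belief are learnable. Our starting point is the theorem of Al-Najjar and Shmaya~\cite{AS} that the ergodic decomposition is always weakly learnable. They show that it need not be learnable, and leave unsettled whether it is learnable in a hidden Markov example. The positive results in \cite{JKS} and \cite{AS} hold for almost every parameter.

The second literature, which begins with Cover~\cite{Cover}, looks for algorithms that work for every stationary process. Ornstein~\cite{Orn} estimated the conditional distribution given the infinite past from a growing segment of that past. Bailey~\cite{Bailey} and B.~Ryabko~\cite{BR} showed that no rule merges with all ergodic processes, although weak merging is possible. Morvai and Weiss~\cite{MW} obtained merging when the conditional probabilities are continuous. Al-Najjar and Shmaya distinguish their problem from this one on the ground that their agent is bound to one algorithm, namely updating a stationary belief. We show that this restriction costs nothing.

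The third literature considers arbitrary families. Noguchi~\cite{Nog} characterizes, through countable systems of conditioning rules, the families with which some belief merges. His belief need not be a mixture over the family or its closure. Wu and Santhanam~\cite{WS} characterize prediction with finitely many observable errors by covers similar to those in condition~(d) of our Theorem~\ref{th:main}. D.~Ryabko~\cite{DR} proves that if some predictor works for a family, then so does a countable mixture of its members, when performance is measured by total variation or by expected average relative entropy. He leaves other criteria open. We settle his question for both near-horizon notions. The answer is positive for weak merging and negative for merging, even if non-discrete priors are allowed. With such priors it is positive for merging on $\sigma$-compact families. To our knowledge, the implication from learnability under every prior to learnability at every member is new.

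The proof has two parts. A Baire category argument on the space of priors, followed by the minimax theorem, produces countably many approximately correct rules. A fixed point argument then produces one prior that does as well as all of them. The second part adapts Levin's construction of a neutral measure (\cite{Levin}; see G\'acs~\cite{Gacs}) to mixtures over a given family. It is combined with Dawid's~\cite{Dawid} observation that a Bayesian expects to be calibrated, and with the link between calibration and merging found by Kalai, Lehrer and Smorodinsky~\cite{KLS}. Continuous checking rules are used for a related purpose by Kakade and Foster~\cite{KF}.

\section{Formal model}

\subsection{Preliminaries}
Let $A$ be a finite set of \emph{outcomes}, let $\Omega=A^{\mathbb N}$, and let $\zeta_0,\zeta_1,\dots$ be the coordinate maps. Let $H=\bigcup_{n\ge0}A^n$ be the set of \emph{histories}. An element $\nu\in\Delta(\Omega)$ is called a \emph{process} or a \emph{belief}, and $\nu(x)$ is the probability that the realization starts with $x\in H$. The weak$^*$ topology on $\Delta(\Omega)$ is the compact metrizable topology of convergence of $\nu(x)$ for every $x$. The \emph{prediction} of $\nu$ in period $n$ is
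\[\nu_n=\nu(\zeta_n=\cdot\mid\zeta_0,\dots,\zeta_{n-1})\in\Delta(A).\]
A \emph{rule} is a function $f:H\to\Delta(A)$, and we write $f_n=f(\zeta_0,\dots,\zeta_{n-1})$. The set of rules is convex, and compact in the product topology. For $p,q\in\Delta(A)$ let $\|p-q\|=\max_a|p[a]-q[a]|$.

A \emph{family} is a nonempty Borel set $\C\subseteq\Delta(\Omega)$. A \emph{prior on $\C$} is a Borel probability measure $\lambda$ with $\lambda(\C)=1$. It induces the belief $\mu^\lambda=\int\nu\,\lambda(\dd\nu)$.

\subsection{Learning}
We use the terminology of~\cite{AS}. In \cite{KL} and \cite{LS} the two notions below are called weak and almost weak merging.

\begin{definition}
A rule $f$ \emph{merges} to $\nu$ if $\|f_n-\nu_n\|\to0$ $\nu$-almost surely. It \emph{weakly merges} to $\nu$ if $\frac1N\sum_{n<N}\|f_n-\nu_n\|\to0$ $\nu$-almost surely. A belief $\mu$ (weakly) merges to $\nu$ if $\mu(x)>0$ whenever $\nu(x)>0$ and the predictions $\mu_n$ (weakly) merge to $\nu$. A prior $\lambda$ is \emph{(weakly) learnable} if $\mu^\lambda$ (weakly) merges to $\lambda$-almost every $\nu$.
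\end{definition}

Thus a decomposition $\mu=\int\mu_\theta\,\lambda(\dd\theta)$ is learnable in the sense of~\cite{AS} exactly when the distribution of $\mu_\theta$ is a learnable prior.

To treat the two notions together, define the error after period $k$ by
\[d_k(f,\nu)=\sup_{n\ge k}\|f_n-\nu_n\|\qquad\text{or}\qquad d_k(f,\nu)=\sup_{N>k}\Bigl(\frac1N\sum_{n<N}\|f_n-\nu_n\|^2\Bigr)^{1/2},\]
for merging and weak merging respectively. We use the same notation for any two sequences of predictions. In both cases $d_k\le1$ satisfies the triangle inequality and decreases to a limit $d_\infty$, and the corresponding notion of merging says that $d_\infty(f,\nu)=0$ $\nu$-almost surely. Let
\[R_k(f,\nu)=\E_\nu\, d_k(f,\nu).\]

\begin{definition}
A set $S\subseteq\Delta(\Omega)$ is \emph{$\ep$-uniform} if there are a rule $f$ and a period $k$ such that $R_k(f,\nu)\le\ep$ for every $\nu\in S$.
\end{definition}

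\subsection{Predictions and parameters}
Success under every prior does not imply success at every parameter in general problems of inference. Consider an agent who tosses a coin and wants to know whether its bias is rational. Under any prior, his posterior converges to the right answer for almost every bias, by martingale convergence. Yet no sequence of guesses is almost surely eventually correct for every bias; see Dembo and Peres~\cite{DP}. Prediction is different because two forecasters who keep disagreeing can be compared against the outcomes. This fact enters through Lemma~\ref{le:compare}.

\section{Main Theorem}

A set is \emph{$\sigma$-compact} if it is a countable union of compact sets.

\begin{theorem}\label{th:main}
Let $\C$ be a family and let $\D\subseteq\Delta(\Omega)$ be any $\sigma$-compact set that contains $\C$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every prior on $\C$ is learnable.
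\item[(b)] Some rule merges to every $\nu\in\C$.
\item[(c)] There is a prior $\lambda$ on $\D$ such that $\mu^\lambda$ merges to every $\nu\in\C$.
\item[(d)] For every $\ep>0$, $\C$ is a countable union of $\ep$-uniform sets.
\end{enumerate}
The same equivalence holds for weak learnability and weak merging.
\end{theorem}

One can always take $\D$ to be the closure of $\C$, and one can take $\D=\C$ when $\C$ is $\sigma$-compact. If $\C$ consists of stationary processes, then so does its closure, and the belief in (c) can be chosen stationary.

For the family of all ergodic processes, Theorem~\ref{th:main} identifies results that were proved separately. The theorem of~\cite{AS} is statement (a) for weak merging, so it is equivalent to the existence of a universal weakly merging rule. Bailey's theorem is the negation of (b) for merging, so it is equivalent to the existence of a stationary belief whose ergodic decomposition is not learnable.

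In the stationary case we can say more. We extend stationary processes to the index set $\mathbb Z$ whenever convenient.

\begin{theorem}\label{th:stationary}
Let $F$ be a countable set of rules, $\mu^0$ a stationary belief, and $0<\delta<1$. There is a stationary belief $\mu\ge(1-\delta)\mu^0$, positive on all histories, such that for every stationary $\nu$ the following hold $\nu$-almost surely:
\begin{enumerate}
\item[(i)] $\mu(\zeta_0=\cdot\mid\zeta_{-n},\dots,\zeta_{-1})\to\nu(\zeta_0=\cdot\mid\zeta_{-1},\zeta_{-2},\dots)$;
\item[(ii)] $\limsup_n\|\mu_n-\nu_n\|\le2\limsup_n\|f_n-\nu_n\|$ for every $f\in F$.
\end{enumerate}
Moreover, for every stationary $\nu$, the belief $\mu$ weakly merges to $\nu$, and $\|\mu_n-\nu_n\|\to0$ in $\nu$-probability.
\end{theorem}

So every stationary belief is arbitrarily close in total variation to one for which the theorem of~\cite{AS} has no exceptional parameters. Part (i) gives a Bayesian solution to the problem of Cover that Ornstein solved with a specially designed estimator. In part (ii), $F$ may contain all computable rules. Then $\mu$ merges to every stationary process to which any algorithm merges.

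For a concrete application, consider the following family.

\begin{example}\label{ex:hidden}
Let $(M_a)_{a\in A}$ be nonnegative $m\times m$ matrices whose sum $M$ is stochastic, and let $\pi$ be a probability vector with $\pi M=\pi$. The \emph{hidden Markov process} with parameter $\theta=((M_a),\pi)$ is
\[\nu^\theta(a_0\dots a_{n-1})=\pi M_{a_0}\cdots M_{a_{n-1}}\one.\]
Let $\HM$ be the family of all such processes, with any finite number $m$ of hidden states. It is $\sigma$-compact, since for each $m$ the parameters form a compact set.
\end{example}

\begin{theorem}\label{th:hidden}
Every prior on $\HM$ is learnable. Moreover, there is a prior $\lambda$ on $\HM$ such that $\mu^\lambda$ merges to every member of $\HM$.
\end{theorem}

This settles the question raised in \cite[Example 3.2]{AS}, for all hidden Markov models. When the matrices are strictly positive, the conditional probabilities are continuous functions of the past, and the rule of~\cite{MW} gives (b). When there are zeros they can be discontinuous, and a different argument is needed.

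We close the section by showing that in (c) the prior cannot always be placed on $\C$ itself. Like the examples in \cite{BR} and \cite{AS}, ours is a regenerative process that reveals its parameter gradually.

\begin{example}\label{ex:rigged}
Let $A=\{0,1,\mathsf P,\mathsf Y,\mathsf N,\mathsf G,\mathsf R\}$. A parameter is a set $\theta\subseteq\{1,2,\dots\}$. The process moves through \emph{stages}, and a visit to stage $i$ has three parts.
\begin{enumerate}
\item A block of $i$ bits. If $i\notin\theta$, the bits are independent and fair. If $i$ is the $l$-th smallest element of $\theta$, then with probability $2^{-l}$ the block is \emph{rigged} and consists of zeros, and otherwise the bits are independent and fair.
\item A delay. In each period the outcome is $\mathsf P$ with probability $1-1/i$. Otherwise the delay ends, with outcome $\mathsf Y$ if $i\in\theta$ and $\mathsf N$ if $i\notin\theta$.
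\item A fair toss between the outcome $\mathsf G$, which leads to stage $i+1$, and the outcome $\mathsf R$, which leads back to stage $1$.
\end{enumerate}
Every visit uses fresh randomization. The process regenerates at each $\mathsf R$, and the time between regenerations has a finite mean and a law that does not depend on $\theta$. Let $\nu^\theta$ be the stationary version. It is ergodic, being a function of an irreducible positive recurrent Markov chain, and $\nu^\theta(\zeta_0=\mathsf R)$ is a positive constant. The map $\theta\mapsto\nu^\theta$ is continuous and one-to-one, so
\[\C=\{\nu^\theta:\theta\text{ is infinite}\}\]
is a Borel family. Its closure adds only the countably many processes with finite $\theta$.
\end{example}

\begin{proposition}\label{pr:rigged}
In Example~\ref{ex:rigged}, some rule merges to every member of $\C$. However, for every prior $\lambda$ on $\C$ there is a member of $\C$ to which $\mu^\lambda$ does not merge.
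\end{proposition}

\begin{proof}
Let the rule ignore everything before the first $\mathsf R$. From then on it knows the current stage. On the first visit to stage $i$ it predicts as if $i\notin\theta$. On later visits it knows $\theta\cap[1,i]$ and makes the true prediction. Errors after the first $\mathsf R$ therefore occur only on first visits to stages $i\in\theta$. During the delay the error is at most $1/i$. During the block it is at most the conditional probability, under $\nu^\theta$, that the block is rigged. If $i$ is the $l$-th element of $\theta$, this probability is a martingale that starts at $2^{-l}$, so it ever exceeds $2^{-l/2}$ with probability at most $2^{-l/2}$. By the Borel--Cantelli lemma the rule merges to $\nu^\theta$.

Now regard a prior $\lambda$ on $\C$ as a distribution of $\theta$, and work on the event $\zeta_0=\mathsf R$. For $s\subseteq[1,i-1]$ put $[s,i]=\{\theta:\theta\cap[1,i-1]=s\}$. The history up to the start of the first visit to stage $i$ reveals such a set $s$. The likelihood of this history is zero outside $[s,i]$ and is constant on $[s,i]$. If some $\lambda[s,i]$ is zero, then $\mu^\lambda$ gives probability zero to a history that is possible under a member of $\C$, and we are done. Otherwise, the posterior at that moment is $\lambda(\cdot\mid[s,i])$.

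We construct $\theta^*=\{t_1<t_2<\cdots\}$ recursively, with $t_0=0$. Given $s=\{t_1,\dots,t_{l-1}\}$, put for $i>t_{l-1}$
\[h_i=\lambda(i\in\theta\mid[s,i])\in(0,1),\qquad v_i=2^{-l}h_i,\]
and let $j_i$ be the least integer with $2^{-j_i}\le v_i$. Since $\theta$ is almost surely infinite, $\prod_i(1-h_i)=0$, and hence $\sum_iv_i=\infty$. Call $i$ \emph{useful} if $j_i<i$. We have $v_i<2^{1-j_i}$ for all $i$, so the $v_i$ are summable over the indices that are not useful, and the sum of $2^{-j_i}$ over the useful ones diverges. Choose $t_l$ so large that the useful indices in $(t_{l-1},t_l)$ contribute at least $1$ to this sum.

Let $\nu^{\theta^*}$ be the true process and consider the first visit to a useful stage $i\in(t_{l-1},t_l)$. The agent gives probability $v_i$ to the block being rigged, whereas it is in fact fair. With probability $2^{-j_i}$ it starts with $j_i$ zeros. The agent then gives probability
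\[\frac{v_i}{v_i+(1-v_i)2^{-j_i}}\ge\frac12\]
to its being rigged. He predicts another zero with probability at least $3/4$, while the true probability is $1/2$. These events are independent and their probabilities have an infinite sum, so infinitely many of them occur almost surely on $\{\zeta_0=\mathsf R\}$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:stationary}}

\subsection{Calibration}
A \emph{checking rule} is a function $c:H\times\Delta(A)\to[0,1]$ that is continuous in its second argument. Given a belief $\mu$ and a realization along which $\mu$ is positive, put
\[c_n=c\bigl((\zeta_0,\dots,\zeta_{n-1}),\mu_n\bigr),\qquad W_N=1+\sum_{n<N}c_n,\]
\[S^a_N=\sum_{n<N}\frac{c_n}{W_{n+1}^{2/3}}\bigl(\one_{\{\zeta_n=a\}}-\mu_n[a]\bigr),\qquad T_c(\mu,\omega)=\sum_{a\in A}\sup_N(S_N^a)^2.\]
Under $\mu$, the sequence $S^a_N$ is a martingale whose increments have conditional variance at most $\frac14c_nW_{n+1}^{-4/3}$. Since $\sum_nc_nW_{n+1}^{-4/3}\le\int_1^\infty u^{-4/3}\dd u=3$, Doob's inequality gives
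\begin{equation}\label{eq:self}
\E_\mu T_c(\mu,\cdot)\le3|A|\qquad\text{for every belief }\mu.
\end{equation}
Say that $\mu$ \emph{passes $c$ under $\nu$} if $\mu(x)>0$ whenever $\nu(x)>0$, and $T_c(\mu,\cdot)<\infty$ $\nu$-almost surely. In that case summation by parts shows that, $\nu$-almost surely,
\begin{equation}\label{eq:calibrated}
\sum_{n<N}c_n\bigl(\one_{\{\zeta_n=a\}}-\mu_n[a]\bigr)=O(W_N^{2/3}).
\end{equation}
The weights $c_n$ depend only on the past. So the same martingale argument, applied under $\nu$ with the same weights, gives \eqref{eq:calibrated} with $\nu_n[a]$ in place of $\mu_n[a]$. Subtracting, we get
\begin{equation}\label{eq:difference}
\sum_{n<N}c_n\bigl(\nu_n[a]-\mu_n[a]\bigr)=O(W_N^{2/3})\qquad\nu\text{-a.s.}
\end{equation}

Let $\kappa=1$ for merging and $\kappa=\sqrt{2|A|}$ for weak merging.

\begin{lemma}\label{le:compare}
For every rule $f$ there is a countable set $\Gamma(f)$ of checking rules such that, if $\mu$ passes all of them under $\nu$, then
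\[d_\infty(\mu,\nu)\le(1+\kappa)\,d_\infty(f,\nu)\qquad\nu\text{-a.s.}\]
\end{lemma}

\begin{proof}
Let $\Gamma(f)$ consist of the checking rules
\[c(x,p)=\bigl(s\,(p[a]-f(x)[a])-q\bigr)^+,\qquad a\in A,\quad s\in\{-1,1\},\quad q\in\mathbb Q\cap[0,1).\]
Whenever $c_n>0$ we have $s(\mu_n[a]-f_n[a])=q+c_n$. Hence \eqref{eq:difference} gives, almost surely and for all $a,s,q$,
\begin{equation}\label{eq:key}
\sum_{n<N}c_n(q+c_n)\le\sum_{n<N}c_n\|\nu_n-f_n\|+O(W_N^{2/3}).
\end{equation}
By the triangle inequality it suffices to show that $d_\infty(\mu,f)\le\kappa\, d_\infty(f,\nu)$.

For merging, suppose that $\limsup\|\mu_n-f_n\|>q$. Then for some $a$ and $s$ the weights $c_n$ do not tend to zero, so $W_N\to\infty$. Dividing \eqref{eq:key} by $W_N$ gives $q\le\limsup\|\nu_n-f_n\|$.

For weak merging, take $q=0$. Let $u_N$ and $v_N$ be the quadratic means of $c_n$ and of $\|\nu_n-f_n\|$ over $n<N$. By \eqref{eq:key} and the Cauchy--Schwarz inequality, $u_N^2\le u_Nv_N+o(1)$, so $\limsup u_N\le\limsup v_N$. Finally, $\|\mu_n-f_n\|^2$ is at most the sum of $c_n^2$ over the $2|A|$ choices of $(a,s)$.
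\end{proof}

\subsection{A prior that is calibrated under every process}
The bound \eqref{eq:self} concerns the agent's own belief. The following result~\cite{Fan} turns it into a bound under every process.

\begin{kyfan}
Let $X$ be a nonempty compact convex subset of a Hausdorff topological vector space. Let $\varphi:X\times X\to[0,\infty]$ be lower semicontinuous in its first argument and quasi-concave in its second, with $\varphi(\xi,\xi)\le b<\infty$ for every $\xi$. Then there is $\xi\in X$ such that $\varphi(\xi,\xi')\le b$ for every $\xi'\in X$.
\end{kyfan}

The usual statement is for real-valued functions; apply it to $\min(\varphi,b+1)$.

\begin{lemma}\label{le:neutral}
Let $\D$ be nonempty and $\sigma$-compact, and let $c^1,c^2,\dots$ be checking rules. There is a prior $\lambda$ on $\D$ such that $\mu^\lambda$ passes every $c^i$ under every $\nu\in\D$.
\end{lemma}

\begin{proof}
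Write $\D=\bigcup_{j\ge1}\D_j$ with each $\D_j$ nonempty and compact. Let $H_+$ be the set of histories that have positive probability under some member of $\D$. Choose a countably supported prior $\lambda_0$ on $\D$ such that $\mu^{\lambda_0}$ is positive on $H_+$. The set $X=\prod_{j\ge1}\Delta(\D_j)$ is compact, convex and metrizable. For $\xi=(\lambda_j)\in X$, let $\mu^\xi$ be the belief induced by the prior
\[\tfrac12\lambda_0+\sum_{j\ge1}2^{-j-1}\lambda_j.\]
Each $\mu^\xi$ is positive exactly on $H_+$, and for $x\in H_+$ its prediction after $x$ is continuous in $\xi$.

Put $T=\sum_i2^{-i}T_{c^i}$ and
\[\varphi(\xi,\xi')=\int T(\mu^\xi,\omega)\,\mu^{\xi'}(\dd\omega).\]
If all initial segments of $\omega$ lie in $H_+$, then $T(\mu^\xi,\omega)$ is lower semicontinuous in $\xi$, as a sum of suprema of nonnegative continuous functions. By Fatou's lemma $\varphi$ is lower semicontinuous in $\xi$. It is affine in $\xi'$, and $\varphi(\xi,\xi)\le3|A|$ by \eqref{eq:self}. Let $\xi$ be given by Ky Fan's inequality. For $\nu\in\D_j$, choose $\xi'$ whose $j$-th coordinate is the point mass at $\nu$. Then
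\[2^{-j-1}\,\E_\nu T(\mu^\xi,\cdot)\le\varphi(\xi,\xi')\le3|A|,\]
so $T(\mu^\xi,\cdot)$ is finite $\nu$-almost surely.
\end{proof}

\subsection{From every prior to uniform sets}
Let $R_{k,L}$ be defined like $R_k$, with the supremum in $d_k$ restricted to indices at most $L$, where $L>k$. Then $R_{k,L}$ increases to $R_k$, and it is convex in $f$. It is a sum, over $x\in A^L$, of $\nu(x)$ times a bounded function of $(f,\nu)$ that is continuous wherever $\nu(x)>0$. Hence $R_{k,L}$ is jointly continuous. It is also $1$-Lipschitz in the values of $f$ at the finitely many histories of length at most $L$. In particular, $R_k$ is convex and lower semicontinuous in $f$.

A Borel subset of a Polish space carries a finer Polish topology with the same Borel sets \cite[Theorem 13.1]{Kechris}. Fix such a topology on $\C$ and a compatible metric. In this subsection the words `open' and `closed' refer to it. If $K\subseteq\C$ is closed, the space $\Delta(K)$ of priors on $K$ is Polish under weak convergence, and the finitely supported priors are dense in it \cite[Section 17.E]{Kechris}. Define
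\[B_k(\lambda)=\min_f\int R_k(f,\nu)\,\lambda(\dd\nu).\]
By the preceding paragraph, the integral is a supremum of functions that are jointly continuous in $(f,\lambda)$. Since the set of rules is compact, the minimum is attained and $B_k$ is lower semicontinuous. It is also concave, being a minimum of affine functions of $\lambda$.

\begin{lemma}\label{le:baire}
Assume (a), and let $\ep>0$. Every nonempty closed set $K\subseteq\C$ has a nonempty relatively open subset that is $\ep$-uniform.
\end{lemma}

\begin{proof}
For every $\lambda\in\Delta(K)$ we have $B_k(\lambda)\to0$. To see this, let $f$ be the predictions of $\mu^\lambda$, extended arbitrarily to null histories, and use (a) and dominated convergence. So the closed sets $\{B_k\le\ep\}$ cover $\Delta(K)$. By Baire's theorem there are $k$ and a nonempty open set $O\subseteq\Delta(K)$ on which $B_k\le\ep$.

The set $O$ contains a finitely supported prior, with weights $p_1,\dots,p_r>0$ at points $\nu^1,\dots,\nu^r$. Let $U_i$ be an open ball in $K$ around $\nu^i$. If the radii are small enough, then $\sum_ip_i\lambda_i\in O$ whenever each $\lambda_i$ is a prior on $U_i$. If every $U_i$ carried a prior $\lambda_i$ with $B_k(\lambda_i)>\ep$, concavity would give $B_k(\sum_ip_i\lambda_i)>\ep$, a contradiction. So one of these balls, call it $U$, satisfies
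\begin{equation}\label{eq:local}
B_k(\lambda)\le\ep\qquad\text{for every prior $\lambda$ on }U.
\end{equation}

Let $J\subseteq U$ be finite. The set of $y\in\mathbb R^J$ for which some rule $f$ has $R_k(f,\nu)\le y_\nu$ for all $\nu\in J$ is closed, convex and upward closed. If it did not contain $(\ep,\dots,\ep)$, a strictly separating hyperplane would give a prior $\lambda$ on $J$ with $B_k(\lambda)>\ep$, contrary to \eqref{eq:local}. Thus the compact sets $\{f:R_k(f,\nu)\le\ep\}$, $\nu\in U$, have the finite intersection property. A rule in their intersection shows that $U$ is $\ep$-uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The argument is the same for both notions of merging.

(a)$\Rightarrow$(d). Fix $\ep>0$. Let $G$ be the union of all open subsets of $\C$ that are countable unions of $\ep$-uniform sets. Since $\C$ has a countable base, $G$ is itself such a union. Suppose that $K=\C\setminus G$ is nonempty. Lemma~\ref{le:baire} gives an open set $V$ such that $V\cap K$ is nonempty and $\ep$-uniform. Then $V=(V\cap G)\cup(V\cap K)$ is a countable union of $\ep$-uniform sets, so $V\subseteq G$. This contradicts $V\cap K\ne\emptyset$.

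(d)$\Rightarrow$(c). Using (d) for $\ep=1,\frac12,\frac13,\dots$, we obtain a countable set $F$ of rules such that
\[\inf_{f\in F}\E_\nu\,d_\infty(f,\nu)=0\qquad\text{for every }\nu\in\C.\]
Apply Lemma~\ref{le:neutral} to $\bigcup_{f\in F}\Gamma(f)$. By Lemma~\ref{le:compare}, the resulting prior satisfies $\E_\nu\,d_\infty(\mu^\lambda,\nu)=0$ for every $\nu\in\C$.

(c)$\Rightarrow$(b). Use the predictions of $\mu^\lambda$ as the rule.

(b)$\Rightarrow$(a). Let $f$ be the rule and let $\lambda$ be a prior on $\C$. By \eqref{eq:self},
\[\int\E_\nu T_c(\mu^\lambda,\cdot)\,\lambda(\dd\nu)<\infty\]
for every checking rule $c$. So $\mu^\lambda$ passes all of $\Gamma(f)$ under $\lambda$-almost every $\nu$, and Lemma~\ref{le:compare} applies.
\end{proof}

\subsection{Stationary beliefs}
\begin{proof}[Proof of Theorem~\ref{th:stationary}]
We work on $A^{\mathbb Z}$. Let $X$ be the compact convex set of stationary measures and let $\gamma$ be the uniform i.i.d.\ process. For $\xi\in X$ put
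\[\mu^\xi=(1-\delta)\mu^0+\tfrac\delta2\gamma+\tfrac\delta2\xi.\]
These beliefs are stationary and positive on all histories. For such a belief $\mu$, let $Y_n^a=\mu(\zeta_0=a\mid\zeta_{-n},\dots,\zeta_{-1})$. Consider the following countably many functions of $(\mu,\omega)$:
\begin{itemize}
\item $T_c$, for $c\in\bigcup_{f\in F}\Gamma(f)$;
\item $T_c$, for the checking rules $c(x,p)=\one_{\{x\text{ ends with }w\}}$, $w\in H$;
\item for $a\in A$ and rationals $p<q$, the number of times that the sequence $(Y^a_n)_{n}$ goes from below $p$ to above $q$, both strictly.
\end{itemize}
Each is lower semicontinuous in $\mu$. Each has a $\mu$-expectation bounded independently of $\mu$, by \eqref{eq:self} and by Doob's upcrossing inequality for the $\mu$-martingale $Y_n^a$. Let $T$ be their sum with positive weights, chosen so that $\E_\mu T(\mu,\cdot)\le1$ for all $\mu$. Apply Ky Fan's inequality to $\varphi(\xi,\xi')=\int T(\mu^\xi,\omega)\,\mu^{\xi'}(\dd\omega)$. We get $\mu=\mu^\xi$ with
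\[\E_\nu T(\mu,\cdot)\le2/\delta\qquad\text{for every stationary }\nu.\]

Fix a stationary $\nu$. Part (ii) follows from Lemma~\ref{le:compare}. For (i), all the upcrossing numbers are finite, so $Y_n^a$ converges $\nu$-almost surely to a function $Y^a$ of the past. For the checking rule attached to $w$, divide \eqref{eq:calibrated} by $N$ and take expectations under $\nu$. By the stationarity of $\mu$ and $\nu$, for $n\ge|w|$ the $n$-th summand has expectation
\[\E_\nu\Bigl[\one_{\{(\zeta_{-|w|},\dots,\zeta_{-1})=w\}}\bigl(\one_{\{\zeta_0=a\}}-Y_n^a\bigr)\Bigr].\]
By bounded convergence, the same expectation with $Y^a$ in place of $Y^a_n$ is zero. This holds for every $w$, so $Y^a=\nu(\zeta_0=a\mid\zeta_{-1},\zeta_{-2},\dots)$, which proves (i).

The last step follows~\cite{AS}. By (i) and martingale convergence under $\nu$,
\[g_n=\|\mu(\zeta_0=\cdot\mid\zeta_{-n},\dots,\zeta_{-1})-\nu(\zeta_0=\cdot\mid\zeta_{-n},\dots,\zeta_{-1})\|\to0\qquad\nu\text{-a.s.}\]
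We have $\|\mu_n-\nu_n\|=g_n\circ\sigma^n$, where $\sigma$ is the shift, and this gives convergence in probability. Maker's ergodic theorem \cite[Corollary 10.8]{Kal} says that $\frac1N\sum_{n<N}g_n\circ\sigma^n\to0$ almost surely whenever the $g_n$ are uniformly bounded and tend to zero almost surely. This gives weak merging.
\end{proof}

\section{Hidden Markov processes}

To prove Theorem~\ref{th:hidden} we estimate the parameter from the whole history, and then predict from a short recent window. The next lemma shows that a short window suffices. Travers~\cite{Travers} proves estimates of this kind under a condition on the hidden chain. The proof below uses $2\times2$ minors, a device that we take from the work of Benoist, Fraas, Pautrat and Pellegrini~\cite{BFPP} on quantum trajectories.

\begin{lemma}\label{le:forget}
For every $\nu\in\HM$ there are $C<\infty$ and $\rho\in(0,1)$ such that, for all $n\ge k$,
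\[\E_\nu\bigl\|\nu_n-\nu(\zeta_n=\cdot\mid\zeta_{n-k},\dots,\zeta_{n-1})\bigr\|\le C\rho^k.\]
\end{lemma}

\begin{proof}
We write $uv$ for concatenation and $\nu(v|w)=\nu(wv)/\nu(w)$. The infinite matrix $(\nu(uv))_{u,v\in H}$ has finite rank $r\le m$. Choose words $u_1,\dots,u_r$ and $v_1,\dots,v_r$ such that $G=(\nu(u_iv_j))$ is invertible. Define the row $h(u)=(\nu(uv_j))_j$, the column $g(v)=(\nu(u_iv))_i$, and the matrix $G_w=(\nu(u_iwv_j))$. Since the rank is $r$, we have $\nu(uv)=h(u)G^{-1}g(v)$ for all $u,v$. Therefore
\[G_{ww'}=G_wG^{-1}G_{w'},\qquad\nu(uwv)=h(u)G^{-1}G_wG^{-1}g(v).\]
Let $J(w)$ be the largest absolute value of a $2\times2$ minor of $G_w$, with $J(w)=0$ if $r=1$. The entries of $h(u)$ are at most $\nu(u)$, and those of $g(v)$ are at most $1$. By the Cauchy--Binet formula there is a constant $b$ such that
\begin{equation}\label{eq:minors}
J(ww')\le bJ(w)J(w'),\qquad|\nu(uwa)\nu(w)-\nu(uw)\nu(wa)|\le b\,\nu(u)J(w).
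\end{equation}
In particular $s_k=\sum_{w\in A^k}\sqrt{bJ(w)}$ satisfies $s_{k+l}\le s_ks_l$.

We claim that $s_k\to0$. By stationarity the entries of $G_w$ lie in $[0,\nu(w)]$, so we may ignore words with $\nu(w)=0$. Compare $G_w$ with the matrix $(\nu(u_iw)\nu(v_j|w))_{i,j}$, which has rank at most one and also has entries in $[0,\nu(w)]$. If $e(w)$ is the largest absolute difference between corresponding entries, then $J(w)\le4\nu(w)e(w)$. Moreover,
\[\sum_{w\in A^k}e(w)\le\sum_{i,j}\sum_{w\in A^k}\nu(u_iw)\,\bigl|\nu(v_j|u_iw)-\nu(v_j|w)\bigr|\longrightarrow0.\]
Indeed, each inner sum is at most the $L^1$ distance between the conditional probabilities of $v_j$ given the last $k+|u_i|$ and the last $k$ outcomes, which tends to zero by martingale convergence. The Cauchy--Schwarz inequality now gives $s_k\to0$. By submultiplicativity, $s_k$ decays exponentially.

Fix $a\in A$ and $w\in A^k$ with $\nu(w)>0$. The sum
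\[\sum_{u\in A^{n-k}}\nu(uw)\,|\nu(a|uw)-\nu(a|w)|\]
is at most $\nu(w)$, and by \eqref{eq:minors} it is at most $bJ(w)/\nu(w)$. Hence it is at most $\sqrt{bJ(w)}$. Summing over $w$ and $a$ bounds the expectation in the lemma by $|A|s_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hidden}]
First consider parameters for which $M$ is irreducible. Fix the number $m$ of states, the set of positions at which the matrices $M_a$ are nonzero, and an integer $j$. Let $K$ be the set of parameters with this pattern in which all nonzero entries of the $M_a$, and all entries of $\pi$, are at least $1/j$. This set is compact and semialgebraic, and countably many such sets cover all irreducible parameters. We construct a rule that merges to $\nu^\theta$ for every $\theta\in K$.

Let $\Phi(\theta)=(\nu^\theta(w))_{w\in A^{2m}}$, a polynomial map. It is a standard fact that $\Phi(\theta)=\Phi(\theta')$ implies $\nu^\theta=\nu^{\theta'}$. Indeed, let $V_l\subseteq\mathbb R^{2m}$ be the span of the vectors $(\pi M_w,\pi'M'_w)$ with $|w|\le l$, where $M_w$ is the product of the matrices along $w$. Once $V_l=V_{l+1}$ the sequence is constant, so $V_{2m}$ contains the vectors of all words. The functional $(y,y')\mapsto y\one-y'\one$ vanishes on $V_{2m}$.

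In period $n\ge2m$, let $\hat\Phi_n$ be the vector of empirical frequencies of the words of length $2m$. Choose $\hat\theta_n\in K$ minimizing the Euclidean distance $|\Phi(\hat\theta_n)-\hat\Phi_n|$, and let $k_n=\lceil(\log n)^2\rceil$. The rule predicts
\[f_n=\nu^{\hat\theta_n}(\zeta_n=\cdot\mid\zeta_{n-k_n},\dots,\zeta_{n-1}),\]
and predicts arbitrarily when this is undefined.

Let $\theta^*\in K$ be the true parameter and let $\nu=\nu^{\theta^*}$. The law of the iterated logarithm for irreducible finite Markov chains gives $|\hat\Phi_n-\Phi(\theta^*)|=O(n^{-1/3})$ almost surely. Hence also $|\Phi(\hat\theta_n)-\Phi(\theta^*)|=O(n^{-1/3})$. Let $Z=\{\theta\in K:\Phi(\theta)=\Phi(\theta^*)\}$.

The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} says that if $g$ and $h$ are continuous semialgebraic functions on a compact semialgebraic set, and $h$ vanishes wherever $g$ does, then $|h|^N\le C|g|$ for some $N$ and $C$. Apply it on $K$ to $h=\operatorname{dist}(\cdot,Z)$ and $g=|\Phi-\Phi(\theta^*)|$. We obtain $\beta>0$ and points $\theta_n\in Z$ with $|\hat\theta_n-\theta_n|=O(n^{-\beta})$ almost surely. Note that $\nu^{\theta_n}=\nu$.

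The parameters $\hat\theta_n$ and $\theta_n$ have the same zeros, and their nonzero entries are at least $1/j$. So the ratios of corresponding nonzero entries are $1+O(n^{-\beta})$. The probability of a word of length $l$ is a sum of products of $l+1$ entries. Since $k_nn^{-\beta}\to0$, it follows that $\nu^{\hat\theta_n}(w)/\nu(w)\to1$, uniformly over words of length at most $k_n+1$ with $\nu(w)>0$. Hence
\[\bigl\|f_n-\nu(\zeta_n=\cdot\mid\zeta_{n-k_n},\dots,\zeta_{n-1})\bigr\|\to0\qquad\nu\text{-a.s.}\]
Since $\sum_n\rho^{k_n}<\infty$, Lemma~\ref{le:forget} shows that the conditional distribution in this display differs from $\nu_n$ by an amount that tends to zero almost surely. So $f$ merges to $\nu$.

By Theorem~\ref{th:stationary}(ii), applied to the countably many rules just constructed, a single belief $\mu$ merges to every hidden Markov process with irreducible $M$. A general $\nu\in\HM$ is a finite mixture of such processes. Each of them is absolutely continuous with respect to $\nu$, so $\nu$ merges to each of them~\cite{BD}. Thus $\|\mu_n-\nu_n\|\to0$ almost surely under every component, and hence under $\nu$. This is condition (b) for $\HM$, and Theorem~\ref{th:main} with $\C=\D=\HM$ completes the proof.
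\end{proof}

\section{Extensions}

\subsection{Priors on the family itself}
The obstruction in Example~\ref{ex:rigged} is specific to merging. For weak merging, the conclusion of D.~Ryabko's theorem holds for every family. The proof follows his scheme of building one mixture for each horizon~\cite{DR}.

\begin{proposition}
If some rule $f$ weakly merges to every $\nu\in\C$, then so does $\mu^\lambda$ for some countably supported prior $\lambda$ on $\C$.
\end{proposition}

\begin{proof}
Write $x^N=(\zeta_0,\dots,\zeta_{N-1})$. For $\eta\in\{\frac12,\frac13,\dots\}$, let $\rho^\eta$ be the belief with predictions $g_n[a]=(1-\eta)f_n[a]+\eta/|A|$. For $\nu\in\C$ we have
\[\log\frac{\nu(x^N)}{\rho^\eta(x^N)}\le\sum_{n<N}\Bigl(\frac{\nu_n[\zeta_n]}{g_n[\zeta_n]}-1\Bigr).\]
The summands are bounded, and their conditional means under $\nu$ are
\[\sum_a\frac{(\nu_n[a]-g_n[a])^2}{g_n[a]}\le2|A|^2\Bigl(\frac{\|\nu_n-f_n\|^2}\eta+\eta\Bigr).\]
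By the strong law for martingales, $\limsup\frac1N\log(\nu(x^N)/\rho^\eta(x^N))\le2|A|^2\eta$ almost surely.

Fix $N\ge1$, and let $x$ range over the histories of length $N$ that are possible under some member of $\C$. Let $m^*$ maximize $\sum_x\rho^\eta(x)\log m(x)$ over the closed convex hull of the $N$-period marginals of members of $\C$. It is positive at every such $x$, and the first order condition gives $\sum_x\nu(x)\rho^\eta(x)/m^*(x)\le1$ for every $\nu\in\C$. Choose a finite mixture $m^{\eta,N}$ of members of $\C$ with $m^{\eta,N}(x)\ge m^*(x)/2$ for all such $x$.

Let $\mu$ mix the $m^{\eta,N}$ with weights proportional to $\eta^2N^{-2}$. By Markov's inequality and the Borel--Cantelli lemma, $\nu$-almost surely $\rho^\eta(x^N)\le N^5\mu(x^N)$ for all large $N$. As $\eta$ is arbitrary,
\[\limsup_N\frac1N\log\frac{\nu(x^N)}{\mu(x^N)}\le0\qquad\nu\text{-a.s.}\]
By the theorem of Lehrer and Smorodinsky~\cite{LS}, this condition implies that $\mu$ weakly merges to $\nu$.
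\end{proof}

\subsection{Measurability and construction}
Some regularity of $\C$ is needed in Theorem~\ref{th:main}. Let $\C$ consist of the point masses at the elements of a set $S\subseteq\Omega$. If a rule merges to the point mass at $\omega$, then $\omega$ is determined by the rule and a finite initial segment. So (b) holds exactly when $S$ is countable, and (a) holds exactly when $S$ carries no nonatomic probability measure. These conditions agree for Borel sets, but they differ for uncountable sets of universal measure zero.

Finally, the priors in Theorem~\ref{th:main}(c) and Theorem~\ref{th:stationary} come from a fixed point argument. We do not claim that they can be computed, and the theorems give no rate of learning.

\end{document}
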